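# On surfaces having as many nodes as Miyaoka's bound allows

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a minimal complex surface of general type. A *nodal curve* on $X$ is a smooth rational curve of self-intersection $-2$. Contracting disjoint nodal curves gives a surface whose only singularities are nodes. Let $\mu(X)$ be the largest number of disjoint nodal curves on $X$. Miyaoka [12] proved that
$$\mu(X)\ \le\ M(X):=\tfrac29(3e-K^2)=8\chi-\tfrac89K^2 ,$$
where $e$ is the Euler number and $\chi=\chi(\mathcal O_X)$.

The resolution of a nodal surface of degree $d$ in $\mathbb P^3$ has
$$K^2=d(d-4)^2,\qquad \chi=\tfrac16d(d^2-6d+11),\qquad M=\tfrac49d(d-1)^2. \tag{$*$}$$
For $d=6$ the bound is $66$. Jaffe [7] attacked this case by means of even sets of nodes, and Jaffe and Ruberman [8] showed that the true maximum is $65$. For large $d$, Miyaoka's bound has never been improved, while the best published examples (Chmutov [3]) have about $\frac5{12}d^3$ nodes. One would like to know whether the bound is too weak for surfaces with the invariants $(*)$, whose slope $K^2/\chi$ tends to $6$.

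We show that it is not.

- For every $d\equiv4 \pmod{252}$ with $d>4$, there is a surface with the invariants $(*)$ having **exactly** $\frac49d(d-1)^2$ nodes (5.2).
- More generally, the bound is attained for every pair $(K^2,\chi)$ with $756\mid K^2$, $K^2\ge3024$, $\chi$ even and $\frac{189}{32}\le K^2/\chi\le\frac{42}5$ (5.1). It is also attained at every rational slope in $[\frac{189}{32},9]$ (6.1).
- For every large odd $d$, some surface homeomorphic to a smooth surface of degree $d$ in $\mathbb P^3$ has at least $\frac49d(d-1)^2-c$ disjoint nodal curves, where $c$ is an absolute constant (7.2).

***Thus, for infinitely many degrees, no argument using only the Chern numbers can lower Miyaoka's bound by even one.***

Our surfaces are not nodal surfaces in $\mathbb P^3$. We do not decide whether the constant $\frac49$ is approached there.

The construction starts from the cyclic covers of elliptic modular surfaces introduced by Livné [9]. Its numerology was suggested by the Deligne–Mostow lattice [4] with weights $(5,5,5,5,4)/12$. We use a double cover at level $6$, and we create the nodes by quadratic twists at the cusps. Varying a slope by base change is an idea of Sommese [16].

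Simply connected surfaces of slope close to $9$ were found by Roulleau and Urzúa [15]. The closest recent work is that of Rito and Roulleau [14], on singular ball quotients along the line $K^2=9\chi-18$, and that of Lü and Xu [11], who realize every rational orbifold Chern slope in $(1,3]$ using Du Val singularities.

## 2. Basic tools and notation

Let $f:X\to B$ be a relatively minimal fibration by curves of genus $19$. Write $X_b$ for the fiber over $b$, and put $e_b=e(X_b)+36$. If $Y\to D$ is the stable model after a base change $D\to B$, put
$$\kappa(f)=K_{Y/D}^2/\deg(D\to B).$$
The difference $K_{X/B}^2-\kappa(f)$ is a sum of local terms $k_b$. Each $k_b$ depends only on the germ of $f$ over $b$, and vanishes if $X_b$ is semistable. (These are Tan's numbers $c_1^2(X_b)$; see [10], §1.) Thus
$$K_X^2=\kappa(f)+72\,(2g(B)-2)+\sum k_b,\qquad e(X)=36\,(2g(B)-2)+\sum e_b. \tag{2.1}$$

**Lemma 2.2.** *Let $Y$ be a stable family of genus $19$ over a disc with coordinate $s$, smooth for $s\neq0$. Let $\sigma$ be an automorphism of order $m$ covering a rotation of order $m$, such that only finitely many points have nontrivial stabilizer. Let $X$ be the minimal resolution of $Y/\sigma$, let $\Delta$ be its discrepancy divisor, and let $X_b$ be its special fiber.*

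(a) *If $X$ is relatively minimal, then $k_b=72(1-1/m)+\Delta^2$.*

(b) *Suppose that $m=2$ and that $\sigma$ has $p>0$ fixed points, all smooth points of $Y_0$. Suppose that $Y_0$ has $\delta$ double points, of which $\nu$ are nodes of $Y$ and the others are smooth points of $Y$. Then $X$ is relatively minimal, and*
$$k_b=36,\qquad e_b=18+\tfrac12(\delta+\nu+3p).$$
*Moreover $X_b$ contains $p+\nu/2$ disjoint nodal curves and has a component of multiplicity one.*

**Proof.** The quotient map is étale in codimension one. Hence the relative canonical class of $Y/\sigma$ pulls back to that of $Y$ plus $(m-1)Y_0$. Squaring and dividing by $m$ gives (a).

In (b), the surface $Y/\sigma$ has exactly $p+\nu/2$ singular points, all nodes, and its canonical class is relatively ample. So $\Delta=0$ and $X$ is relatively minimal. Since $e(Y_0)=\delta-36$, we get
$$e(X_b)=\tfrac12(\delta-36+p)+p+\nu/2 .$$
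Finally, $s^2$ vanishes to order one on the nodal curve over a fixed point. $\square$

## 3. A curve of genus 19

Let $E$ be an elliptic curve over a field $k\supset\mathbb C$, with origin $O$ and a rational point $P$ of order two. Let $\Sigma$ be the sum of the $36$ points of $E[6]$. Choose a function $\varphi$ with
$$\operatorname{div}\varphi=\Sigma+2P-38\,O .$$
Let $C$ be the smooth curve given by $w^2=\varphi$. It is the double cover of $E$ branched along $\Sigma$ and determined by $L=\mathcal O(17O+P)$, and it has genus $19$. Let $z$ be the covering involution.

Work for the moment over $\bar k$. The eight maps $Q\mapsto\pm Q+R$, for $R\in E[2]$, preserve $\Sigma$ and the class of $L$. Their lifts to $C$ form a group $G$ of order $16$, in which $z$ is central. Write $s_R(Q)=R-Q$.

**Lemma 3.1.**

(a) *The lifts of $s_P$ are involutions. One of them, $\iota$, has $8$ fixed points, and the other has none. In particular $\iota$ is defined over $k$.*

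(b) *If $R\ne O,P$, each lift $\iota'$ of $s_R$ is an involution. It has $4$ fixed points, namely the points over two of the four fixed points of $s_R$.*

(c) *The lifts $\rho^{\pm1}$ of $s_O$ satisfy $\rho^2=z$ and $C/\rho\cong\mathbb P^1$. There are $4$ fixed points of $\rho$. Its derivative is $i$ at two of them and $-i$ at the other two.*

**Proof.** Let $R\neq O$, and let $\pi:E\to\mathbb P^1$ be the quotient by $s_R$. The fixed points of $s_R$ have order $4$, so none lies on $\Sigma$. Hence $\Sigma$ is the divisor of $\pi^*h$, for a binary form $h$ of degree $18$.

If $R=P$, then $L\cong\pi^*\mathcal O(9)$, so $C$ is given by $w^2=\pi^*h$. The lift fixing $w$ fixes all $8$ points over the fixed points of $s_P$. This gives (a).

If $R\ne P$, choose fixed points $Q,Q'$ of $s_R$ whose difference is $P+R$. Then $L\cong\pi^*\mathcal O(10)(-Q-Q')$. So $C$ is the normalization of $w^2=\pi^*(h\ell\ell')$, where $\ell,\ell'$ are linear forms vanishing at $\pi(Q),\pi(Q')$. The lift fixing $w$ interchanges the two points over $Q$, and the two over $Q'$. It fixes the four points over the other fixed points of $s_R$. The second lift does the opposite. This gives (b).

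For (c), write $E$ as $y^2=x(x-a_1)(x-a_2)$ with $P=(0,0)$. We may take $\varphi=x\psi_6$, where $\psi_6=y\,h(x)$ is the division polynomial and now $\deg h=16$. Then $C$ is given by
$$w^4=x^3(x-a_1)(x-a_2)\,h(x)^2 ,$$
with $\rho(w)=iw$. Modulo $4$, the exponents at $0,a_1,a_2,\infty$ are $3,1,1,3$. $\square$

The quotient map for $G$ is the composite
$$C\to E\xrightarrow{\ 2\ }E\to E/\pm1=\mathbb P^1.$$
By a *form* of $C$ we mean a cover of this line, defined over $k$, which becomes isomorphic to $C\to\mathbb P^1$ over $\bar k$. Forms are classified by $H^1(k,G)$.

Rescaling $\varphi$ gives a form, and so does replacing $E$ by a quadratic twist. If $\gamma\in G$ has order $m$ and is defined over $k$, we may also *twist by $\gamma$* along a cyclic extension $k'/k$ of degree $m$. This means taking the quotient of $C_{k'}$ by the diagonal action.

## 4. The singular fibers

Let $k=\mathbb C((t))$ and $t=s^2$. Suppose that $E$ is the Tate curve $\mathbb G_m/t^{6\mathbb Z}$. We speak of a *cusp of type I* if $P=-1$, and of a *cusp of type II* if $P=\pm t^3$.

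The special fiber of the regular model $Z$ is a hexagon $Z_0,\dots,Z_5$. The closure of $\Sigma$ consists of $36$ disjoint sections, six through each $Z_j$. The section $P$ meets $Z_0$ in type I and $Z_3$ in type II.

Let $m_j$ be the order of $\varphi$ along $Z_j$. Since $\operatorname{div}\varphi\cdot Z_j=0$, we have
$$m_{j-1}-2m_j+m_{j+1}=-(\Sigma+2P-38\,O)\cdot Z_j .$$
Up to an additive constant, this gives
$$(m_j)=(0,15,24,27,24,15)\ \text{ in type I},\qquad (m_j)=(0,16,26,30,26,16)\ \text{ in type II}.$$
In type II we always scale $\varphi$ so that the $m_j$ are even. In type I we allow either parity of $m_0$.

Let $Y$ be the normalization of $Z\otimes\mathbb C[[s]]$ in $w^2=\varphi$. This cover is unramified at the generic point of each $Z_j$.

In type I the $m_j$ alternate in parity. At a corner of the hexagon, $Y$ is therefore the normalization of $xy=s^2$, $w^2=x$. This is smooth, with coordinates $w$ and $s/w$. So $Y$ is smooth, and $Y_0$ is a cycle of six curves of genus $3$. In the notation of (2.2), $(\delta,\nu)=(6,0)$.

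In type II the cover is étale at the corners. So $Y_0$ consists of six curves of genus $2$, and $(\delta,\nu)=(12,12)$. In both types $Y$ is stable.

**Proposition 4.1.** *The following fibers have the invariants shown. Twists are taken along the ramified extension of the appropriate degree. The last column counts disjoint nodal curves in the fiber, where we need them.*

| | fiber | $k_b$ | $e_b$ | nodal curves |
|---|---|---|---|---|
| 1 | type I, pulled back by $t=s^2$ | 0 | 6 | 0 |
| 2 | type II, pulled back by $t=s^2$ | 0 | 24 | 12 |
| 3 | type I, twisted by $\iota$ | 36 | 27 | 4 |
| 4 | type II, twisted by $z$ | 36 | 84 | 42 |
| 5 | type II, twisted by a lift $\iota'$ of $s_{-1}$ | 36 | 36 | 10 |
| 6 | smooth, twisted by $z$ | 36 | 72 | |
| 7 | smooth, twisted by $\iota$ | 36 | 30 | |
| 8 | smooth, twisted by any $\iota'$ | 36 | 24 | |
| 9 | smooth, twisted by $\rho^{\pm1}$ | 52 | 62 | |

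*Each has a component of multiplicity one. Fiber 9 is simply connected.*

**Proof.** Fibers 1 and 2 are the special fibers of the minimal resolution of $Y$.

Let $\tau$ be the automorphism of $Y$ given by $s\mapsto-s$, $w\mapsto w$. It acts on the part of $Y_0$ over $Z_j$ as $z^{m_j}$. Twisting by an involution $\gamma$ amounts to forming $Y/\tau\gamma$.

The map $s_{-1}:Q\mapsto-1/Q$ sends $Z_j$ to $Z_{-j}$. It has exactly four fixed points on the hexagon. These are the reductions of $\pm i$, on $Z_0$, and of $\pm it^3$, on $Z_3$. None is a corner or lies on $\Sigma$, so the double cover is étale over them.

In type I we have $s_{-1}=s_P$, and $\iota$ fixes all eight points above these four. Exactly one of $m_0,m_3$ is even, so $\tau\iota$ has $4$ fixed points.

In type II, $\tau$ is trivial on $Y_0$. The lift $\iota'$ is defined over $k$, by (3.1)(b) and the rationality of the fixed points of $s_{-1}$. Hence $\tau\iota'$ has $4$ fixed points, while $\tau z$ has $36$.

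Rows 3, 4 and 5 now follow from (2.2)(b). So do rows 6, 7 and 8, where $\delta=\nu=0$ and $p=36,8,4$.

In row 9, the quotient surface has $16$ nodes, two points of type $A_3$, and two points of type $\frac14(1,1)$, by (3.1)(c). The resolved fiber is a tree of $25$ smooth rational curves. The central curve has multiplicity $4$. It meets $16$ curves of multiplicity $2$, two of multiplicity $3$, and two of multiplicity $1$. Its self-intersection is therefore $-10$, and the fiber is relatively minimal. We get $e_b=26+36$ and $k_b=54-2$. $\square$

**Lemma 4.2.** *Suppose that the generic fiber of $f:X\to B$ is a form of $C$, for a pair $(E,P)$ over $\mathbb C(B)$ with nonconstant invariant $j$. Then $\kappa(f)=\frac92\deg j$.*

**Proof.** Both sides are multiplied by the degree under base change. The moduli space of pairs $(E,P)$ is an irreducible curve, so it suffices to check one example.

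Take the elliptic modular surface of level $6$, whose singular fibers are hexagons. Pull it back to a double cover $D$ of the base, ramified at every cusp and at every point over which $\varphi$ has odd order along a smooth fiber. Call the result $Z'$. By the analysis above, the normalization $Y$ of $Z'$ in $w^2=\varphi$ is stable over $D$, and its branch divisor is $\Sigma$.

Let $J$ be the degree of $j$ on $D$. Then $K_{Z'/D}$ is numerically $J/12$ fibers, and each of the $36$ disjoint sections has self-intersection $-J/12$. Hence
$$K_{Y/D}^2=2\left(K_{Z'/D}+\tfrac12\Sigma\right)^2=2\left(3J-\tfrac34J\right)=\tfrac92J .\qquad\square$$

## 5. Surfaces which attain the bound

From now on we use the family
$$E_u:\ y^2=x(x^2+2ux+u),\qquad P=(0,0),\qquad j=\frac{64(4u-3)^3}{u-1},$$
where $u$ is a rational function on a curve. The family is smooth where $u\ne0,1,\infty$. Up to a local quadratic twist, it behaves as follows.

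- At a double zero of $u$ it is smooth. Indeed, for $u=t^2$ it is a twist of $y^2=x(x^2+2tx+1)$.
- At a sixfold zero of $u-1$ it has a cusp of type I. Here $j$ has a pole of order $6$, and $P$ is a smooth point of $y^2=x(x+1)^2$.
- At a triple pole of $u$ it has a cusp of type II. Again $j$ has a pole of order $6$, and $P$ reduces to the node of the twist $y^2=x(x^2+2x+u^{-1})$.

Let $B_1$ be the elliptic curve $\eta^2=\xi^3+1$, and put
$$u=\eta^2/\xi^3=1+\xi^{-3}.$$
This function has degree $6$. It has three double zeros and two triple poles, and $u-1$ has a single zero, of order $6$.

**Theorem 5.1.** *Let $m\ge4$, and let $\chi$ be an even integer with $90m\le\chi\le128m$. Then there is a minimal surface $X$ of general type with $K_X^2=756m$, $\chi(\mathcal O_X)=\chi$ and $\mu(X)=M(X)$.*

**Proof.** Put $n=2m$, and pull $u$ back by an isogeny $B_n\to B_1$ of degree $n$. The number of points of $B_n$ at which $E_u$ needs a local quadratic twist is a multiple of $n$, hence even. Twist $E_u$ by a double cover of $B_n$ branched exactly at these points. We obtain a pair $(E,P)$ over $B_n$ with $n$ cusps of type I, $2n$ cusps of type II, and no other singular fibers.

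Choose $\varphi$. Consider the points of $B_n$, other than the cusps of type I, over which $\varphi$ has odd order along the identity component. If there is an odd number of them, adjoin one cusp of type I. Multiply $\varphi$ by a function on $B_n$ having odd order exactly on the resulting set. Now $C$ has good reduction outside the cusps, and the $m_j$ are even at every cusp of type II.

Choose integers $0\le a\le n$ and $0\le b\le2n$ with $a+b$ even. Let $D\to B_n$ be a connected double cover, branched exactly at $a$ cusps of type I and $b$ cusps of type II. Over the remaining cusps, $D$ has $2(n-a)$ cusps of type I and $2(2n-b)$ cusps of type II.

Pull $C$ back to $D$. Twist it by $\iota$, along a double cover of $D$ branched exactly at those $2(n-a)$ points. Then twist it by $z$, along a double cover branched exactly at those $2(2n-b)$ points. This is possible because $\iota$ and $z$ commute and are defined over $\mathbb C(D)$. A twist does not change the germ over a point where its cover is unramified.

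Let $X\to D$ be the relatively minimal model. Its singular fibers are those of rows 1, 2, 3 and 4 of (4.1), occurring $a$, $b$, $2(n-a)$ and $2(2n-b)$ times. On $D$ we have $\deg j=36n$ and $2g(D)-2=a+b$. By (2.1) and (4.2),
$$\begin{aligned}
K_X^2&=162n+72(a+b)+36(6n-2a-2b)=378n,\\
e(X)&=36(a+b)+6a+24b+54(n-a)+168(2n-b)=390n-12a-108b .
\end{aligned}$$
Noether's formula gives $\chi(\mathcal O_X)=64n-a-9b$.

Since $g(D)\ge1$, every rational curve on $X$ lies in a fiber. So $X$ is minimal, and its invariants show that it is of general type. The number of disjoint nodal curves supplied by (4.1) is
$$12b+8(n-a)+84(2n-b)=176n-8a-72b=8\chi(\mathcal O_X)-\tfrac89K_X^2 .$$
Hence $\mu(X)=M(X)$.

Finally, as $n\ge8$, every integer between $0$ and $19n$ can be written as $a+9b$ with $a$ and $b$ in the given ranges. If the integer is even, then so is $a+b$. $\square$

**Corollary 5.2.** *Let $d\equiv4\pmod{252}$, with $d>4$. There is a minimal surface of general type which has the Chern numbers of a smooth surface of degree $d$ in $\mathbb P^3$, and which contains $\frac49d(d-1)^2$ disjoint nodal curves.*

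**Proof.** In $(*)$, $K^2$ is divisible by $252^2=84\cdot756$, and $\chi$ is even because $4\mid d$. The slope is less than $6$. It is at least $\frac{189}{32}$ exactly when $d^2-134d+331\ge0$, which holds for $d\ge132$. Apply (5.1). $\square$

## 6. Slopes near 9

Here we use Hirzebruch's arrangement of elliptic curves [6], whose branched covers are studied in [1]. We vary the number of nodes by taking double covers branched on even sets, as in [2] and [7].

**Theorem 6.1.** *Every rational number in $[\frac{189}{32},9]$ is the slope of a minimal surface $X$ of general type with $\mu(X)=M(X)$.*

**Proof.** By (5.1), it is enough to treat the interval $[\frac{36}5,9]$.

Let $\omega=e^{2\pi i/3}$, $T=\mathbb C/\mathbb Z[\omega]$ and $A=T\times T$. Define maps $A\to T$ by
$$p_1=x,\qquad p_2=y,\qquad p_3=x-y,\qquad p_4=x+\omega y .$$
Any two of them give an automorphism of $A$. Let $m$ be even. The four divisors $p_i^{-1}(T[m])$ pass through the $m^4$ points of $A[m]$, pairwise transversally, and do not meet elsewhere. Blow up these points. Let $N$ be the exceptional divisor, and let $H$ be the strict transform of the sum of the four divisors. Then
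$$N^2=-m^4,\qquad H\cdot N=4m^4,\qquad H^2=-4m^4 .$$

Let $\theta$ be a function on $T$ with divisor $T[m]-m^2O$. Let $W$ be the normalization of the blowup in
$$w^4=\theta(p_1)\,\theta(p_2)\,\theta(p_3)/\theta(p_4).$$
Modulo $4$, the right side has order $\pm1$ along $H$, order $2$ along $N$, and order $0$ along all other curves.

At a point of $H\cap N$, let $\alpha$ and $\beta$ be local equations for $H$ and $N$. There $W$ is the normalization of $w^4=\alpha\beta^2$, after replacing $w$ if necessary. This is the node $w^2=v\beta$, with $v^2=\alpha$. Thus $W$ has $4m^4$ nodes and no other singularities. Its resolution $X$ has
$$K_X^2=4\left(\tfrac32N+\tfrac34H\right)^2=18m^4 .$$

The complement of $H\cup N$ and the sets $N\setminus H$, $H\setminus N$, $H\cap N$ have Euler numbers $3m^4$, $-2m^4$, $-4m^4$, $4m^4$. They are covered $4,2,1,1$ times. Hence $e(W)=8m^4$ and $e(X)=12m^4$, so $M(X)=4m^4$.

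The curves of $W$ lying over $N$ are elliptic. So the only rational curves on $X$ are the nodal curves, and $X$ is minimal. Thus $X$ attains the bound.

Now let $S\subset T[m]$ be a nonempty subset of even size, and let $h$ be a function on $T$ having odd order exactly on $S$. Then $h(p_1)$ has even order along every curve of $W$. At each of the $l=4m^2|S|$ nodes lying over $S$, it equals $\beta$ times a local square. At the other nodes it is a local square. So these $l$ nodes form an even set.

Let $X'$ be the resolution of the corresponding double cover of $W$. It is minimal for the same reason as $X$. It has $2(4m^4-l)$ nodal curves, and
$$K_{X'}^2=36m^4,\qquad e(X')=24m^4-3l .$$
Therefore $\mu(X')=M(X')$, and
$$\mu(X')/K_{X'}^2=\tfrac29\left(1-|S|/m^2\right).$$
Including $X$ itself, we obtain every rational ratio $r=\mu/K^2$ in $[0,\frac29]$. A surface attaining the bound has slope $72/(8+9r)$. $\square$

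## 7. Surfaces homeomorphic to surfaces in $\mathbb P^3$

The surfaces of (5.2) are irregular. We now repeat their construction over $\mathbb P^1$, at the cost of a bounded number of extra fibers.

**Lemma 7.1.** *There is an integer $c_0$ with the following property. For all $r\ge0$ and $0\le b\le2r+1$, there is a relatively minimal fibration $X(r,b)\to\mathbb P^1$, whose generic fiber is a form of $C$, with*
$$K^2=189r+O(1),\qquad K^2\equiv189r+c_0\pmod4,\qquad \chi=24r+4b+O(1).$$
*The implied constants are absolute. The fibers contain at least $24r+32b$ disjoint nodal curves, and every fiber has a component of multiplicity one.*

**Proof.** Put $n=2r+1$. Dividing an isogeny $B_n\to B_1$ of degree $n$ by $\pm1$, we get a function $\xi$ of degree $n$ on $\mathbb P^1$. Over $\infty$, and over each root of $\xi^3+1$, it has one simple point and $r$ double points. It is unramified elsewhere.

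Put $u=1+\xi^{-3}$, so that $\deg j=9n$. Then $u$ has $3r$ double zeros and $n$ triple poles, and $u-1$ has $r$ sixfold zeros. There are only four other points where $u\in\{0,1,\infty\}$. In suitable local coordinates, $u=t$ at three of them and $u=1+t^3$ at the fourth.

Let $S$ be the set of all these points, and choose the coordinate so that $S\subset\mathbb A^1$. The form $w^2=x\psi_6$ attached to $E_u$ has good reduction outside $S$. We prescribe a local form at each point of $S$, as follows:

- a smooth form at each double zero of $u$;
- fiber 3 of (4.1) at each sixfold zero of $u-1$;
- fiber 4 at $b$ of the poles of $u$, and fiber 5 at the other poles;
- the form $w^2=x\psi_6$ at the four remaining points.

The last four germs do not depend on $r$ or $b$. Each has a section, lying over $O$, and so has a component of multiplicity one.

The forms with good reduction over $U=\mathbb A^1\setminus S$ are classified by $H^1(\pi_1(U),G)$. The group $\pi_1(U)$ is free on loops around the points of $S$, so a cocycle may be given arbitrary values on these loops. By the Riemann existence theorem, there is a global form having all the prescribed local forms.

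Near $\infty$, this form is the twist of a smooth family by some $\gamma\in G$. Suppose that $\gamma=\gamma_1\cdots\gamma_l$. Replace the puncture at $\infty$ by $l$ nearby punctures, with monodromies $\gamma_1,\dots,\gamma_l$. This gives a new global form, unchanged outside a small disc.

The elements $z,\iota,\iota',\rho^{\pm1}$ generate $G$. Fix, once and for all, an expression for each $\gamma\in G$ as a product of these, and use it to make the replacement. Let $X(r,b)$ be the relatively minimal model of the result. Near $\infty$ it has a bounded number of fibers from rows 6–9 of (4.1). Their contributions to $K^2$ are all divisible by $4$.

By (2.1) and (4.2), the rest of $K^2$ is
$$\tfrac{81}2n+36(r+n)+\text{const}=189r+c_0 .$$
Also
$$e=27r+84b+36(n-b)+O(1)=99r+48b+O(1),$$
which gives the formula for $\chi$. The fibers 3, 4 and 5 contain $4r+42b+10(n-b)\ge24r+32b$ disjoint nodal curves. $\square$

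**Theorem 7.2.** *There is a constant $c$ such that, for every sufficiently large $d$, there is a simply connected minimal surface $X$ of general type with the invariants $(*)$ and*
$$\mu(X)\ \ge\ \tfrac49d(d-1)^2-c .$$
*If $d$ is odd, then $X$ is homeomorphic to a smooth surface of degree $d$ in $\mathbb P^3$.*

**Proof.** As in the proof of (7.1), we may insert further fibers from rows 6–9, provided that their monodromies have product $1$. Inserting
$$(z,z),\quad(\iota,\iota),\quad(\iota',\iota'),\quad(\rho,\rho^{-1}),\quad(\rho,\rho,z)$$
adds to $(K^2,\chi)$ the respective vectors
$$(72,18),\quad(72,11),\quad(72,10),\quad(104,19),\quad(140,28).$$
These generate the group $\Lambda=4\mathbb Z\times\mathbb Z$. Hence, given a finite set $\Phi\subset\Lambda$, there is a vector $(k_0,h_0)\in\Lambda$ such that every element of $(k_0,h_0)+\Phi$ is a combination of the five vectors with positive integer coefficients.

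Write $(k,h)$ for the pair $(K^2,\chi)$ in $(*)$. Given any $(k_0,h_0)\in\Lambda$, choose $r$ and $b$ by the conditions
$$189r+c_0\equiv k\pmod4,\qquad0\le k-k_0-189r<756,\qquad b=\left\lfloor\tfrac14(h-h_0-24r)\right\rfloor .$$
As $d\to\infty$ we have $k/h\to6$, so $b/r\to\frac{15}8$. Thus $0\le b\le2r+1$ for large $d$.

By (7.1), the difference between $(k,h)$ and the invariants of $X(r,b)$ lies in $(k_0,h_0)+\Phi$, for a finite set $\Phi\subset\Lambda$ which depends neither on $d$ nor on $(k_0,h_0)$. Choose $(k_0,h_0)$ to suit this $\Phi$. A bounded number of insertions, at least one of each kind, then gives a surface $X$ with the invariants $(k,h)$. It has at least
$$24r+32b=8(24r+4b)-\tfrac89\cdot189r=8h-\tfrac89k+O(1)$$
disjoint nodal curves.

Every fiber of $X\to\mathbb P^1$ has a component of multiplicity one. Hence the fundamental group of a smooth fiber surjects onto $\pi_1(X)$ ([13], 1.5). This map factors through the fundamental group of a neighborhood of a fiber from row 9, which is trivial. So $X$ is simply connected.

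Since $h\ge2$ and $k>0$, the surface $X$ is of general type. Suppose that it differs from its minimal model $X_0$. As $X$ is relatively minimal, some horizontal curve is contracted. The image $F$ of a general fiber then satisfies $F^2\ge1$ and $K_{X_0}\cdot F\le36$. The Hodge index theorem gives $k\le K_{X_0}^2\le36^2$, which is false for large $d$. Hence $X$ is minimal.

Finally, suppose that $d$ is odd. Then $K^2$ is odd. The intersection forms of $X$ and of a smooth surface of degree $d$ are therefore odd and indefinite, of the same rank and signature. So they are isomorphic, and the two surfaces are homeomorphic by Freedman's theorem [5]. $\square$
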